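\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[cm]{fullpage}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lmm}[thr]{Lemma}
\newtheorem{prp}[thr]{Proposition}
\newtheorem{crl}[thr]{Corollary}
\theoremstyle{definition}\newtheorem{dfn}[thr]{Definition}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\O}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fL}{\mathfrak L}
\newcommand{\m}{\mathfrak m}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\sep}{\[\ast\ast\ast\]}

\title{Clemens--Schmid exact sequence without Frobenius structure}
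\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Consider a family with a semistable fiber over a curve over a finite field. We show that its $p$-adic Clemens--Schmid sequence is exact with coefficients in semisimple convergent isocrystals of any rank, with no Frobenius structure, provided that their Frobenius orbit is recurrent. This includes all semisimple isocrystals of the infinitesimal site. The proof rests on a closing lemma for Frobenius on moduli of isocrystals.
\end{abstract}

\section{Introduction}

Let $f:X\to C$ be a morphism from a complex projective manifold to a curve, with a reduced normal crossing fiber $X_s$. The Clemens--Schmid sequence \cite{Cl} links the cohomology of $X_s$ to the limit cohomology of the nearby fibers and its monodromy $N$. It is exact, and it stays exact with coefficients in any semisimple local system on $X$, by the decomposition theorem of Sabbah and Mochizuki \cite{Sa,Moc}. The local system need not carry a Hodge structure.

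Now let $k$ be a finite field of characteristic $p$ with $q$ elements. Let $f:X\to C$ be a proper flat morphism from a smooth variety to a smooth curve over $k$. Assume that the fiber over $s\in C(k)$ is a reduced normal crossing divisor, and that $f$ is smooth elsewhere. An overconvergent isocrystal $E$ on $X$ gives a complex
\begin{equation}\label{CS}
\cdots\to H^m_{\rm rig}(X_s,E)\xrightarrow{\gamma}H^m_{\lim}(E)\xrightarrow{N}H^m_{\lim}(E)\xrightarrow{\delta}H^{m+2}_{X_s,\rm rig}(X,E)\xrightarrow{\alpha}H^{m+2}_{\rm rig}(X_s,E)\to\cdots,
\end{equation}
where $H_{\lim}$ is the log-crystalline cohomology of $X_s$ over the log point. Chiarellotto and Tsuzuki \cite{CT} constructed \eqref{CS} for trivial $E$ and proved its exactness by means of weights.

The weight-monodromy theorem behind their proof has since been extended to families over $k[[t]]$ \cite{LP}, and to perfect residue fields \cite{Na}. Binda, Gallauer and Vezzani \cite{BGV} constructed the sequence for regular models, and showed that it is exact when weight-monodromy holds. For a semisimple $F$-isocrystal on $X$, exactness is essentially contained in the theory of weights \cite{Cr,AC} and the purity theorem \cite{Ab,AE}; we recall this case in Proposition \ref{pure}. For unipotent coefficients on a semistable curve, exactness can fail \cite{CCDI}.

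These positive results depend on a Frobenius structure, which is the counterpart of a Hodge structure. Our aim is to do without one. Let $F$ be the $k$-linear Frobenius. A convergent isocrystal $V$ has an orbit $V_m=F^{m*}V$, $m\in\Z$, which we place in a quasi-compact rigid moduli space. We call $V$ \emph{recurrent} if, in at least one direction of time, this orbit does not tend along a set of density one to a nowhere dense analytic subset of its Zariski closure (Definition \ref{rec}).

\begin{thr}\label{main}
Let $G$ be a semisimple overconvergent $F$-isocrystal on $X$, and let $g:X\to P$ be a morphism to a smooth projective variety. Let $V$ be a semisimple convergent isocrystal on $P$, of any rank, with coefficients in a complete discretely valued field $L$. If $V$ is recurrent, then \eqref{CS} is exact for $E=G\otimes g^*V$.

Recurrence holds in the following cases.
\begin{itemize}
\item[\rm(a)] $V$ is bounded: there are lattices $\Lambda_m\subset V_m$ with $F^*\Lambda_m=\Lambda_{m+1}$ for all $m\in\Z$.
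\item[\rm(b)] $F^*V\cong\tau^*V$ for an automorphism $\tau$ of the valued field $L$ over $W(k)$.
\item[\rm(c)] $L$ is finite over $\mathbb Q_p$, and $V$ is a typical point for a Frobenius-invariant probability measure on the moduli space (see Proposition \ref{examples}).
\end{itemize}
\end{thr}

Trivial $G$ and $V$ give the theorem of \cite{CT}. If $X$ is projective, one may take $P=X$. The bounded isocrystals are those of Grothendieck's infinitesimal site \cite{Be12}, that is, the $p$-adic analogues of stratified bundles. They have continuous moduli, and in general they have no Frobenius structure. We also obtain hard Lefschetz for recurrent semisimple $V$ (Corollary \ref{HL}).

The full analogue of the complex theorem would allow every semisimple convergent $V$. We do not prove this. What remains open is the case where both halves of the orbit degenerate.

The failure of exactness is a constructible condition on $V$, and it is invariant under Frobenius. It cannot occur at a semisimple periodic point, where weights are available. So we must produce periodic points inside a given invariant subvariety of the moduli space. This strategy is due to Drinfeld \cite{Dr}, and Esnault and Kerz \cite{EK} used it for $\ell$-adic local systems of rank one. From Esnault--Mehta \cite{EM} and Fakhruddin \cite{Fa} we take the use of Hrushovski's theorem, and from Esnault--Shiho \cite{ES} the use of Langton's method for crystals. For related moduli spaces and their Frobenius fixed points, see \cite{OS,Lef}.

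Hrushovski's theorem yields only approximate cycles, and our main point is to close them (Theorem \ref{closing}). As in Pugh's closing lemma, we first perturb the map by small flows. We then remove the perturbation by a minimum principle, which is available because Frobenius multiplies the determinant line bundle by $q$.

Section 2 fixes the notation. Section 3 constructs \eqref{CS} in families and treats pure coefficients. Section 4 constructs the moduli spaces, without assuming that $P$ lifts. The closing lemma is proved in section 5, and exactness in section 6.

\section{Notation and setting}

Put $W=W(k)$ and $K=W[1/p]$, and fix $\iota:\overline K\cong\mathbb C$. The field $L$ is a complete discretely valued extension of $K$ with perfect residue field $k'$. Finite extensions of $k$ and $L$ do not affect exactness. We may assume that $P$ is geometrically connected of positive dimension. By restriction of scalars we may assume that $G$ has coefficients in $K$.

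Let $Y$ be smooth over $k$, and let $A$ be a $p$-adically complete $W$-algebra. An \emph{$A$-crystal} on $Y$ is a finitely presented crystal on $Y_{A/p}/A$. An \emph{isocrystal} is an $\O_L$-crystal up to isogeny, and a \emph{lattice} is a $p$-torsion free representative. We use the following facts.
\begin{itemize}
\item[(F1)] Convergent isocrystals form a full subcategory, stable under subquotients, on which $F^*$ is an equivalence. An isocrystal with $F^{N*}V\cong V$ for some $N\ge1$ is convergent \cite{Og,Be96}.
\item[(F2)] An irreducible overconvergent $\overline K$-$F$-isocrystal on $Y$ is $\iota$-pure \cite{Ab,AE}. If $Y$ is proper and the weight is $w$, then $H^m$ is pure of weight $m+w$ \cite{AC}.
\item[(F3)] The reduction of a lattice has vanishing rational crystalline Chern classes \cite{Bh}. Hence, for $Y$ projective, its Hilbert polynomial is $r\chi(\O_Y(m))$, where $r$ is the rank.
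\item[(F4)] Suppose that $A$ is topologically of finite type. A \emph{family} on $Y$ is a crystal of perfect complexes on $Y_{A/p}/A$ which becomes a vector bundle after inverting $p$. Flat $A$-crystals are families, and families are stable under derived pullback, tensor product and dual. If $Y$ is proper, the cohomology of a family is perfect and commutes with base change. This is checked modulo $p$, on de Rham cohomology.
\end{itemize}

\begin{lmm}\label{isog}
For every isocrystal $V$ on $Y$, the map $F^*:H^m(Y,V)\to H^m(Y,F^*V)$ is bijective. In particular $F^*$ is fully faithful.
\end{lmm}
\begin{proof}
Locally, take invertible \'etale coordinates $t_i$ and the lift $t_i\mapsto t_i^q$. Let $\theta_i$ be the action of $t_i\partial_i$ on a lattice $\Lambda$. Then $F^*\Lambda=\bigoplus_{0\le\alpha_i<q}t^\alpha\Lambda$, and $t_i\partial_i$ acts on the summands by $q\theta_i+\alpha_i$. If $\alpha_i\ne0$, this operator is invertible after inverting $p$, so the corresponding Koszul complex is acyclic. On the summand $\alpha=0$, the map is multiplication by $q^j$ in degree $j$.
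\end{proof}

Rigid spaces are regarded as Berkovich spaces. A constructible set is a boolean combination of closed analytic subsets. Proper maps of quasi-compact rigid spaces preserve closed analytic and constructible subsets \cite[\S10.1]{Du}.

On a flat formal $W$-scheme, a divisor is \emph{vertical} if it is supported on the special fiber. The sign $\equiv$ between divisors or line bundles means equality of degrees on all complete curves of that fiber. Serre vanishing and successive lifting give one more fact.
\begin{itemize}
\item[(F5)] Suppose that the special fiber is projective over an affine scheme, and that a line bundle $\Theta$ is ample on it. Then $\mathcal F\otimes\Theta^b$ is globally generated for $\mathcal F$ coherent and $b\gg0$.
\end{itemize}

\section{Building the sequence with coefficients}

We use the embedding system of \cite[\S4]{CT}. It consists of an \'etale hypercovering $X_\bullet$ of $X$ and a closed immersion into a smooth simplicial formal scheme $\mathcal Q_\bullet$. A coordinate $t$ at $s$ defines a normal crossing divisor on $\mathcal Q_\bullet$, transversal to $X_\bullet$. There is also a logarithmic Frobenius lift with $t\mapsto t^q$. On $\mathcal Q_\bullet$ put
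\[
\K_0=\Omega^\bullet/t\Omega^\bullet(\log),\qquad \K_{\log}=\Omega^\bullet(\log)/t\Omega^\bullet(\log),\qquad \K_{\lim}=\K_{\log}/(d\log t).
\]
These complexes lie in the exact sequences
\begin{equation}\label{two}
0\to\K_0\to\K_{\log}\to\K_{\log}/\K_0\to0,\qquad 0\to\K_{\lim}[-1]\xrightarrow{d\log t}\K_{\log}\to\K_{\lim}\to0.
\end{equation}
Given a family $E$ on $X$, evaluate it on the completed divided power envelope of $X_\bullet$, tensor with $\K_?$, take hypercohomology and invert $p$. Call the result $R\Gamma_?(E)$, and its cohomology $H^m_?(E)$.

Let $\Fil_j\K_{\log}$ be the filtration by the number of logarithmic poles, so that $\Fil_0=\K_0$. Let $\Omega_j^\bullet$ be the de Rham complex of the normalized $j$-fold stratum of $t=0$, twisted by the orientation sheaf of the $j$ branches. We have the usual d\'evissage \cite{St,Mok}:
\begin{itemize}
\item $\Fil_j/\Fil_{j-1}\cong\Omega_j^\bullet[-j]$ for $j\ge1$;
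\item $\K_0$ is resolved by $\Omega_1^\bullet\to\Omega_2^\bullet\to\cdots$;
\item $\K_{\lim}$ is resolved by $(\K_{\log}/\Fil_0)[1]\to(\K_{\log}/\Fil_1)[2]\to\cdots$.
\end{itemize}
Thus each $R\Gamma_?(E)$ is a finite extension of shifts of the crystalline cohomology of the normalized strata of $X_s$. These strata are smooth and proper.

\begin{prp}\label{complexes}
\begin{itemize}
\item[\rm(1)] The complexes $R\Gamma_?(E)$ are perfect and commute with base change.
\item[\rm(2)] For an isocrystal $E$, Frobenius induces isomorphisms $H^m_?(E)\to H^m_?(F^*E)$. They respect \eqref{two} up to powers of $q$.
\item[\rm(3)] If $E$ is overconvergent, then $\K_0$, $\K_{\log}/\K_0$ and $\K_{\lim}$ compute $H^m_{\rm rig}(X_s,E)$, $H^{m+1}_{X_s,\rm rig}(X,E)$ and $H^m_{\lim}(E)$ respectively.
\end{itemize}
\end{prp}
\begin{proof}
By the d\'evissage, (1) follows from (F4), and (2) from Lemma \ref{isog}. The d\'evissage also allows us to replace divided power envelopes by tubes in (3), since convergent and crystalline cohomology agree on smooth varieties.

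The assertion on $\K_0$ is then Mayer--Vietoris for the branches of $X_s$. The assertion on $\K_{\lim}$ is the definition of log-convergent cohomology. Finally $\K_{\log}/\K_0=\Omega^\bullet(\log)/\Omega^\bullet$. This computes cohomology with supports, by excision as in \cite[\S4]{CT} and the comparison of logarithmic with overconvergent de Rham complexes \cite[Theorem 1.1.1]{CaT}. That comparison needs no Frobenius structure, since all exponents are zero.
\end{proof}

Splicing the long exact sequences of \eqref{two} at $H_{\log}$ defines \eqref{CS} for any isocrystal $E$. For trivial $E$ this is the sequence of \cite{CT}. Put
\[
\mathsf A^m=\mathrm{Im}(H^m_0\to H^m_{\log}),\qquad \mathsf B^m=\mathrm{Im}(H^{m-1}_{\lim}\to H^m_{\log})=\mathrm{Ker}(H^m_{\log}\to H^m_{\lim}).
\]
Exactness at the sources of $\gamma$ and $\delta$ means $\mathsf A^m\cap\mathsf B^m=0$. Exactness at the sources of $N$ and $\alpha$ means $\mathsf A^m+\mathsf B^m=H^m_{\log}$. Both are conditions on ranks of maps of perfect complexes. We obtain:

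\begin{crl}\label{constr}
The sequence \eqref{CS} is exact if and only if $H^m_{\log}=\mathsf A^m\oplus\mathsf B^m$ for all $m$. This condition is constructible in families, and it holds for $E$ if and only if it holds for $F^*E$.
\end{crl}

The next proof is that of \cite[\S5]{CT}, with coefficients.

\begin{prp}\label{pure}
If $E$ is an $\iota$-pure overconvergent $F$-isocrystal, then \eqref{CS} is exact.
\end{prp}
\begin{proof}
Let $w$ be the weight. By (F2) and the d\'evissage, $H^m_0$ has weights $\le m+w$, and $H^m(\K_{\log}/\K_0)$ has weights $>m+w$. So $\mathsf A^m$ is the part of $H^m_{\log}$ of weights $\le m+w$.

By \cite[\S3]{CT} and its closing remark, $\mathcal R=R^mf_*E$ is a log-convergent $F$-isocrystal on $(C,s)$. Its fiber at $s$ is $H^m_{\lim}$, with residue $N$. It is pure of weight $m+w$ away from $s$.

We may replace $C$ by a finite cover, which only multiplies $N$ by a positive integer. By de Jong's theorem and Poincar\'e duality, $\mathcal R$ then becomes, on a dense open set, a direct summand of the direct image of $E$ from a smooth projective family. Such a direct image is overconvergent \cite{Laz}. By Kedlaya's full faithfulness theorem \cite[Theorem 4.2.1]{Ke}, so is $\mathcal R$, compatibly with its logarithmic extension at $s$.

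Crew's theorem \cite[10.8]{Cr} now says that the $j$-th graded piece of the monodromy filtration of $H^m_{\lim}$ is pure of weight $m+w+j$. Hence $\mathrm{Ker}\,N$ has weights $\le m+w$, and $(\mathrm{Coker}\,N)(-1)$ has weights $\ge m+w+2$. So $\mathsf B^m$ is the part of $H^m_{\log}$ of weights $>m+w$.
\end{proof}

\section{Families of isocrystals}

Let $Y$ be a polarized smooth projective variety over $k$, or a smooth projective curve over $W$. Let $M_r(Y)$ be the moduli scheme of Gieseker semistable integrable connections with Hilbert polynomial $r\chi(\O_Y(m))$ \cite{Si}, \cite[Theorem 1.1]{Lan}. It is a GIT quotient of a scheme $R$ of finite type by a general linear group. Over $k$, the characteristic polynomial of the $p$-curvature defines a proper map $h$ from $M_r(Y)$ to a vector space of symmetric differential forms \cite{Lan}.

Fix sections $o_1,\dots,o_a$ of $Y$ and an integer $b>ar$. A \emph{framing} of $\Lambda$ is a linear map $\ell:\bigoplus o_i^*\Lambda\to\O^b$ which, on each geometric fiber, kills no nonzero subconnection with the same reduced Hilbert polynomial.

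\begin{lmm}\label{framed}
Framed semistable connections are represented by a scheme $H_r(Y)$, projective over $M_r(Y)$. If $Y$ is a curve, the projection $\pi$ is surjective and $\pi_*\O=\O$.
\end{lmm}
\begin{proof}
We argue as for framed quiver representations \cite{Ki}. All linear maps $\ell$ form a scheme $\mathbb V$, affine over $R$. Scalars act on $\ell$ with weight one, so $\mathbb V$ and $R$ have the same invariants. The quotient of $\mathbb V$ with respect to the determinant character is therefore projective over $M_r(Y)$.

A one-parameter subgroup has a limit in $\mathbb V$ exactly when it defines a filtration by subconnections with the same reduced Hilbert polynomial, whose part of positive weight is killed by $\ell$. So the semistable points are the framings, and they are all stable. An endomorphism $u$ with $\ell u=0$ has its image killed by $\ell$, hence vanishes. The stabilizers are thus trivial as group schemes, and the quotient represents the functor.

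For a curve, $\mathbb V$ is a vector bundle over $R$ and every injective $\ell$ is a framing. The other $\ell$ have codimension at least $2$ in each fiber, which gives the last assertion.
\end{proof}

Let $n$ be the rank of $V$. The semistable connections on $P$ as above, of rank $\le n$, form a bounded family. This family is stable under passing to the sum of the Jordan--H\"older factors. After extending $k$, quasi-compactness lets us choose points $o_i\in P(k)$ and finitely many pointed smooth projective curves $\Gamma_i\to P$ such that each member $\overline\Lambda$ satisfies:
\begin{itemize}
\item[(i)] there is an $o_i$ at which all Jordan--H\"older factors of $\overline\Lambda$ are locally free;
\item[(ii)] a symmetric form of degree $\le n$ is zero if it vanishes on those $\Gamma_i$ which meet the locally free locus of $\overline\Lambda$.
\end{itemize}

Since $P$ may not lift to $W$, we pass from connections to crystals by deformation theory.

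\begin{lmm}\label{thick}
Let $H$ be a functor on $W/p^j$-algebras, whose restriction to $k$-algebras is an affine scheme of finite type. Assume:
\begin{itemize}
\item[\rm(1)] $H(A\times_BA')=H(A)\times_{H(B)}H(A')$ whenever $A'\to B$ is surjective with nilpotent kernel;
\item[\rm(2)] if $A$ is of finite type and $A_\lambda\to A$ are square-zero extensions with kernels killed by $p$, then elements of the $H(A_\lambda)$ with a common image in $H(A)$ come from the fiber product of all the $A_\lambda$ over $A$.
\end{itemize}
Then $H$ is an affine scheme of finite type.
\end{lmm}
\begin{proof}
Suppose that $(A,\xi)$ represents $H$ on algebras killed by $p^i$, where $i\ge1$. An \emph{extension} is a pair $(A',\xi')$ lifting $(A,\xi)$, with $p^{i+1}A'=0$ and $A'/p^i=A$.

Let $(B,\eta)\to(A,\xi)$ be a surjection with square-zero kernel killed by $p$. Then $\eta$ defines a section $A\to B/p^i$, and by (1) the subring $B\times_{B/p^i}A$ is an extension. Apply this to the fiber product of all extensions, using (2). We get an extension $(A',\xi')$ which maps to every other one. Apply it to $B\times_{B/p^i}A$, for any pair $(B,\eta)$ with $p^{i+1}B=0$. We get a map $(A',\xi')\to(B,\eta)$.

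Two such maps $u,v$ agree modulo $I=p^iB$. By (1), the maps $(u,v)$ and $(u,u)$ give the same element of $H(B\times_{B/I}B)$. Project to the ring $B/I\oplus I$ by $(b,b')\mapsto(\bar b,b'-b)$. This ring is killed by $p^i$, so $u=v$. We conclude by induction on $i$.
\end{proof}

\begin{prp}\label{formal}
For $r\le n$, consider pairs $(\Lambda,\ell)$, where $\Lambda$ is a flat $A$-crystal on $P$, $\ell:\bigoplus o_i^*\Lambda\to A^b$ is linear, and the reduction modulo $p$ is a point of $H_r(P)$. They are represented by a formal scheme $\fH_r$, formally of finite type over $W$, with projective reduced fiber. Every isocrystal of rank $r$ comes from a point of $\fH_r(\O_L)$.
\end{prp}
\begin{proof}
Modulo $p$, the functor is the completion of $H_r(P)$ along the projective scheme $h^{-1}(0)$. Where $p^j=0$, the $p^j$-th powers of lifts of the coordinates of $h$ are well defined. It suffices to apply Lemma \ref{thick}, Zariski locally, to their zero locus, and to pass to the limit over $j$.

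Embed $P$ in a projective space over $W$. Crystals are then modules over a $W$-flat sheaf of rings, generated by the divided power envelope of $P$ and the derivations. Condition (1) is the patching of flat modules, as there are no automorphisms.

For (2), consider a square-zero extension of $A$ by a module $I$ with $pI=0$. The obstruction to lifting $\Lambda$ lies in $\mathrm{Ext}^2(\Lambda,\Lambda\otimes I)$, and the lifts form a torsor under $\mathrm{Ext}^1$. By the divided power Poincar\'e lemma, these are the de Rham cohomology groups of $R\mathcal Hom(\Lambda/p,\Lambda/p)\otimes I$ on $P_{A/p}$. They are computed by a perfect complex over $A/p$, so they commute with products in $I$. Thus the given lifts of $\Lambda$ come from a single one, and the framings combine componentwise.

For the last assertion, start from a reflexive lattice and apply Langton's modifications, as in \cite[Theorem 2.B.1]{HL} and \cite{ES}. If they did not reach a semistable reduction, their limit would be a quotient isocrystal with smaller reduced Hilbert polynomial. This contradicts (F3). By (i), the resulting lattice has a framing: choose $\ell$ to be a split injection on its fiber at the point $o_i$ given there.
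\end{proof}

\sep

Lift the pointed curves $\Gamma_i$ to $W$. Let $M$ and $H$ be the products of the schemes $M_n$ and $H_n$ of these lifts.

The characteristic polynomial modulo $p$ of the $p$-curvature of a lattice on a curve depends only on the isocrystal. Indeed, at the generic point of the special fiber, two lattices have bases which differ by a constant diagonal matrix. The two matrices of $\nabla_\partial^p$ are therefore conjugate.

The scheme $M\otimes k$ is universally homeomorphic to the moduli scheme over $k$. So suitable $p$-power powers $h_1,\dots,h_c$ of the coordinates of $h$ define a proper map $M\otimes k\to\mathbb A^c$. Choose local lifts $\tilde h_i$. Let $\fM$ be the flat $p$-adic formal scheme obtained from $M$ by adjoining the functions $u_i=\tilde h_i^p/p$. It does not depend on the lifts, and neither do the $u_i$ modulo $p$. Its generic fiber $\M$ is a quasi-compact analytic domain in $M_K^{\rm an}$.

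\begin{prp}\label{Phi}
The functor $F^*$ induces an endomorphism $\Phi$ of $\M$, and there is a line bundle $\Theta$ on $\fM$, with the following properties.
\begin{itemize}
\item[\rm(1)] The special fiber of $\fM$ is projective over an affine scheme, and $\Theta$ is ample on it. The reduction of $\Phi(\M)$ lies in a projective closed subscheme $\mathsf N$.
\item[\rm(2)] There is a flat formal scheme $\mathfrak F$ with a projective map $\pi:\mathfrak F\to\fM$, surjective on generic fibers, such that $\Phi\pi$ extends to $\pi':\mathfrak F\to\fM$ and
\[\pi'^*\Theta\equiv q\,\pi^*\Theta+\Delta\]
for a vertical Cartier divisor $\Delta$.
\item[\rm(3)] If $z\in\M(\overline K)$ and $\Phi^Nz=z$, then every eigenvalue $\beta$ of $\Phi^{N*}$ on $\m_z/\m_z^2$ has $|\iota\beta|>1$.
\end{itemize}
\end{prp}
\begin{proof}
Over $H\times_M\fM$, the universal connection $\Lambda$ is topologically quasi-nilpotent, so it is a crystal. Connections in characteristic zero are semistable, so $F^*\Lambda$ defines a map from the generic fiber to $M_K^{\rm an}$. Since $F^*$ is exact, this map is constant on the fibers over $\M$. By Lemma \ref{framed} it descends to $\M$.

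The $p$-curvature of $F^*\Lambda$ vanishes modulo $p$. By Langton's method and the independence of the lattice, the image of $\Phi$ lies in the locus $|\tilde h_i|\le|p|$, where $|u_i|<1$. The special fiber of $\fM$ is closed in $\{h_i^p=0\}\times\mathbb A^c$. So we can take $\mathsf N=\{u_i=0\}$.

Put $\lambda(m)=\det R\Gamma(\Lambda(m))$, and let $\chi(m)$ be the Hilbert polynomial. On each factor of $M$, the GIT polarization is a power of $\lambda(l)^{\chi(m)}\otimes\lambda(m)^{-\chi(l)}$, with $l\gg m\gg0$. Let $\Theta$ be the product of these polarizations. This proves (1).

For (2), let $\mathfrak F$ be a flat admissible blow-up of $H\times_M\fM$ on which $\Phi\pi$ extends. The determinant construction applied to $F^*\Lambda$ gives a line bundle $\Theta'$ with the same generic fiber as $\pi'^*\Theta$. The two therefore differ by a vertical Cartier divisor $\Delta$. Let $S$ be a smooth complete curve mapping to the special fiber. By Riemann--Roch, $\lambda(l)^{\chi(m)}\otimes\lambda(m)^{-\chi(l)}$ has degree
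\[(\chi(m)-\chi(l))\int_{\Gamma_i\times S}\mathrm{ch}_2(\Lambda)\]
on $S$. The map $F\times1$ has degree $q$, so $\Theta'\equiv q\,\pi^*\Theta$.

For (3), let $U$ be the semisimple connection representing $z$. Counting constituents shows that $F^{N*}$ permutes them. After replacing $N$ by a multiple, (F2) gives $U$ a Frobenius structure of weight $0$. Then $H^1_{\rm dR}(\mathrm{End}\,U)$ has weight $1$.

Let $\mathsf R$ be the miniversal deformation ring of $U$, whose tangent space is this $H^1$. By Luna's slice theorem, $\widehat\O_{\M,z}$ is the subring of $\mathrm{Aut}(U)$-invariants of $\mathsf R$. By versality, Frobenius pullback induces an endomorphism of $\mathsf R$ extending $\Phi^{N*}$. It acts on the tangent space by Frobenius. Its eigenvalues on $\m_{\mathsf R}/\m_{\mathsf R}^j$ thus have absolute value $>1$. For large $j$, this space has $\m_z/\m_z^2$ as a subquotient.
\end{proof}

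\sep

Let $\mathbf r=(r_1,\dots,r_l)$ be a partition of $n$. A point $y$ of the generic fiber of $\prod\fH_{r_i}$ gives an isocrystal $V_y=\bigoplus V_{y,i}$. Restricting it to the curves defines an analytic map $\res$ to $M_K^{\rm an}$. Put $\cH_{\mathbf r}=\res^{-1}(\M)$.

\begin{prp}\label{res}
\begin{itemize}
\item[\rm(1)] The map $\res:\cH_{\mathbf r}\to\M$ is proper.
\item[\rm(2)] The locus where all the $V_{y,i}$ are absolutely irreducible is Zariski open.
\item[\rm(3)] For $z\in\M(\overline K)$, the $V_y$ with $\res(y)=z$ have only finitely many irreducible constituents in all, over $\overline K$.
\end{itemize}
\end{prp}
\begin{proof}
(1) Suppose that $\res(y)\in\M$. On each curve, the non-leading coefficients of the $p$-curvature polynomial of $V_y$ then have size at most a fixed $\epsilon<1$. Those of its factors have size at most $\epsilon^{1/n}$. By (ii), the same bound holds for the $p$-curvature polynomials on $P$. This bound defines a quasi-compact domain, so $\cH_{\mathbf r}$ is quasi-compact. The generic fiber of $\fH_r$ has no boundary, because its reduced fiber is proper. Hence $\res$ is proper.

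(2) Refine $\mathbf r$ to $\mathbf r'$ by splitting $r_i=r'+r''$. In $\cH_{\mathbf r'}\times_\M\cH_{\mathbf r}$, consider the locus where the summand of rank $r'$ has a nonzero map to $V_{y,i}$. It is closed by (F4), so its image in $\cH_{\mathbf r}$ is closed by (1). By Proposition \ref{formal}, the union of these images is the reducible locus.

(3) The fiber $T$ is a proper rigid space. Let $\mathcal E$ be the $i$-th family on $P\times T$. Pushing forward along a proper formal model of $T$ gives an isocrystal $\mathcal U=\mathrm{pr}_{P*}\mathcal E^\vee$. All the higher direct images are coherent with connection, hence locally free. So the fiber of $\mathcal U$ at $o_j$ is $H^0(T,\mathcal E^\vee_{o_j})$, and it contains the components of the framing.

The annihilator of the image of $\mathcal U\to V_{y,i}^\vee$ is therefore a subisocrystal killed by $\ell$. By (F3) and the definition of a framing, it is zero. Thus every $V_{y,i}^\vee$ is a quotient of $\mathcal U$.
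\end{proof}

\section{Periodic points}

A convergent isocrystal $V$ of rank $n$ on $P$ defines points $x_m=\res(V_m)\in\M(L)$, with $\Phi x_m=x_{m+1}$. Consider one of the two half-orbits, $m\ge0$ or $m\le0$. Let $Z$ be its reduced Zariski closure in $\M$, taken over $K$.

We have $\Phi Z\subset Z$. This is clear for the forward half-orbit. For the backward one, the closures of the tails $\{x_m:m\le m_0\}$ stabilize. Their common value is mapped into itself by $\Phi$, so it contains every $x_m$ and equals $Z$.

\begin{dfn}\label{rec}
A half-orbit is \emph{recurrent} if every nowhere dense closed analytic subset of $Z$ has a neighbourhood which $x_m$ avoids for a set of $m$ of positive upper density. The isocrystal $V$ is \emph{recurrent} if one of its half-orbits is, for some choice of the auxiliary data of section 4.
\end{dfn}

In this section we may assume that $k'$ is algebraically closed. We write $\Gr_j\fY$ for the perfect Greenberg transform of a formal scheme $\fY$. It is the perfection of a $k'$-scheme of finite type, with points $\fY(\O_L/p^j)$.

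\begin{prp}\label{examples}
In cases {\rm(a)} and {\rm(b)} of Theorem \ref{main}, $V$ is recurrent. If $L/K$ is finite and $\nu$ is a $\Phi$-invariant Borel probability measure on $\M(L)$, then $\nu$-almost every forward half-orbit is recurrent.
\end{prp}
\begin{proof}
Let $Z''\subset Z$ be nowhere dense and closed, with ideal $\J''$ on $\fM$. In case (b), all the $x_m$ define the same Berkovich point. It is Zariski dense in $Z$, so it is not in $Z''$.

For the last assertion, the ergodic theorem shows that, almost surely, each $x_m$ returns with positive frequency to each of its $p$-adic neighbourhoods. Some $x_m$ is not in $Z''$, and $|\J''|$ is a nonzero constant near it.

In case (a), restrict the lattices to the curves and remove their torsion. We get locally free crystals of degree zero, still denoted by $\Lambda_m$, with $F^*\Lambda_m=\Lambda_{m+1}$. Frobenius multiplies slopes of subbundles by $q$. So the reduction of $\Lambda_m$ is semistable for all $m\le m_0$, for some $m_0$.

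Suppose that the backward half-orbit tends to $Z''$ along a set of density one, and fix $j$. Locally free crystals on the curves over $\O_L/p^{j+1}$ are the points of a Greenberg stack, on which $F^*$ is Zariski continuous. The semistable ones form a Noetherian open subset $\mathsf U$. In $\mathsf U$, the conditions $x\in\M$ and $|\J''(x)|\le|p|^j$ are closed.

Let $T$ be the smallest closed subset of $\mathsf U$ which contains $\Lambda_m$ for a set of $m\le0$ of density one. The above conditions hold on $T$. The set $\mathsf U\cap(F^*)^{-1}(\overline T)$ is also closed and of density one, so $F^*\overline T\subset\overline T$. Since $T$ contains $\Lambda_m$ for arbitrarily negative $m$, it contains $\Lambda_m$ for all $m\le m_0$. As $j$ is arbitrary, $x_m\in Z''$ for all $m\le m_0$. Then $Z''=Z$, a contradiction.
\end{proof}

\begin{thr}\label{closing}
Let $Z$ be the Zariski closure of a recurrent half-orbit. Then the periodic points of $\Phi$ in $Z(\overline K)$ do not lie in a nowhere dense closed analytic subset of $Z$.
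\end{thr}

The proof occupies the rest of this section. Suppose that the Zariski closure $Z'$ of the periodic points is nowhere dense. Note that $\Phi Z'\subset Z'$. Let $\fZ\subset\fM$ be the closure of $Z$, and let $\J\subset\O_\fZ$ be the ideal of the closure of $Z'$. By recurrence there is a compact analytic domain $Z^\circ\subset Z$, disjoint from $Z'$ and from the singular locus, which contains $x_m$ for a set $I$ of positive upper density.

\begin{lmm}\label{cycles}
For every $j$ there are $N,r\ge1$, a complete discretely valued field $L'$, and points $z_i\in Z^\circ(L')$, $i\in\Z/r$, such that $\Phi^Nz_i$ and $z_{i+1}$ agree in $\fZ$ modulo $p^j$.
\end{lmm}
\begin{proof}
Call a set of indices \emph{large} if it has positive upper density. Choose a minimal closed subset $T\subset\Gr_j\fZ$ for which $I_T=\{m\in I:x_m\in T\}$ is large. Then $T$ is irreducible. For some $N\ge1$, the set $I'=I_T\cap(I_T-N)$ is large.

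Let $\fY$ be a model of $Z^\circ$ on which the inclusion and $\Phi^N$ extend to maps $c_1,c_2:\fY\to\fZ$. Since $Z^\circ$ is smooth, Elkik's lemma \cite{El} gives $j'>j$ with the following property: over any complete discrete valuation ring, a point of $\fY$ modulo $p^{j'}$ agrees modulo $p^j$ with a true point.

Choose a minimal closed subset $T'\subset\Gr_{j'}\fY$ which contains $x_m$ for a large subset of $I'$. It is irreducible, and $c_1,c_2$ map it to $T$. Both maps are dominant, by the minimality of $T$.

Write $\O_L$ as an Eisenstein extension of $W(k')$. The Eisenstein polynomial modulo $p^{j'}$, together with $T$ and $T'$, is defined over the perfection of a finitely generated $k$-algebra. Specialize at a general closed point. This replaces $L$ by a field $L'$ with residue field $\overline k$, and it preserves geometric irreducibility and dominance.

The correspondence is now defined over a finite field. Hrushovski's theorem \cite[Theorem 0.1]{Va} applies to correspondences between irreducible varieties with both projections dominant. For a large power $\mathrm{Fr}$ of the Frobenius, it gives $y\in T'$ with $c_2(y)=\mathrm{Fr}\,c_1(y)$. Lift the points of the finite orbit $\mathrm{Fr}^iy$ by Elkik's lemma.
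\end{proof}

\sep

We next construct the perturbations. Let $\mathcal A$ be the coherent sheaf on $\fZ$ of first order differential operators on $\Theta$ whose symbol preserves $\J$. By (F5), choose $\kappa$ such that $\Theta^\kappa$ is globally generated and $\mathcal A\otimes\Theta^\kappa$ is generated by sections $e_1,\dots,e_d$.

Let $\rho:\fL\to\fZ$ be the formal total space of $(\Theta^{-\kappa})^{\oplus d}$, with points $(z,w)$ and $w=(w_1,\dots,w_d)$. Its special fiber is again projective over an affine scheme. Operators on $\Theta$ act by derivations on $\O_\fL$, so $\xi=\sum w_je_j$ is a derivation of $\O_\fL$. Put
\[\psi=\rho\circ\exp(p^2\xi):\fL\longrightarrow\fZ.\]
Then
\begin{equation}\label{flow}
\psi(z,0)=z,\qquad \psi=\rho\ \text{ modulo }p,\qquad \psi^*\phi-\rho^*\phi\in(w)\J\O_\fL\quad\text{for }\phi\in\J.
\end{equation}

Choose $c_0$ with $-c_0\dv(p)\le\Delta\le c_0\dv(p)$, where $\Delta$ is as in Proposition \ref{Phi}. Fix an integer $e>2\kappa c_0$.

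The $e_j$ span the tangent bundle over $Z^\circ$. So $(\rho,\psi):\fL_K\to Z\times Z$ is smooth, hence open, along the zero section over $Z^\circ$. By compactness there is a $j$ with the following property. If $z\in Z^\circ$ and $z'\in Z$ agree modulo $p^j$, then $z'=\psi(z,w)$ for some $w$ with $|w|<|p|^e$, over an extension field. Take $N$ and $r$ from Lemma \ref{cycles} for this $j$. The constants $\kappa,c_0,e$ do not depend on $N$ or $r$.

Let $\mathcal P\subset\fL_K^r$ be the closed subspace of perturbed cycles:
\begin{equation}\label{perturbed}
\psi(z_{i+1},w_{i+1})=\Phi^Nz_i\qquad(i\in\Z/r).
\end{equation}
It has a point, hence a rigid point $y_0$, at which all the $z_i$ are smooth points outside $Z'$ and all $|w_i|<|p|^e$. Near $y_0$, each equation \eqref{perturbed} takes place in a smooth space of dimension $\dim_{z_{i+1}}Z$. So $y_0$ lies on an irreducible component $Y$ of $\mathcal P$ of dimension at least $rd$.

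\begin{lmm}\label{zero}
The $rd$ sections $w_{ij}$ have a common zero on $Y$.
\end{lmm}
\begin{proof}
Suppose that they do not. Choose an irreducible normal $Y'$, projective, surjective and generically finite over $Y$, on which the maps $\Phi^az_i$, $0\le a<N$, lift to $\mathfrak F_K$. To obtain it, form the fiber product of the pullbacks of $\mathfrak F_K$ and cut it by sections of an ample bundle, using (F5). Take a normal model $\fY$ of $Y'$, projective over $\fL^r$, on which the lifts extend.

By \eqref{flow} and \eqref{perturbed}, $\Phi^Nz_i$ and $z_{i+1}$ agree on the special fiber. The pullbacks $\theta_\nu$ of $\Theta$ by the maps $\Phi^az_i$ thus form a cycle, indexed by $\nu\in\Z/rN$. By Proposition \ref{Phi}(2), we have $\theta_{\nu+1}\equiv q\theta_\nu+\Delta_\nu$, where $\Delta_\nu$ is a pullback of $\Delta$. Going once around the cycle gives
\[
\theta_\nu\equiv-\frac1{q^{rN}-1}\sum_{a=0}^{rN-1}q^{rN-1-a}\Delta_{\nu+a}.
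\]
The coefficients have sum $1/(q-1)\le1$. Hence $z_i^*\Theta^{-\kappa}\equiv B_i$, where $B_i$ is a vertical $\mathbb Q$-Cartier divisor with
\[-\kappa c_0\dv(p)\le B_i\le\kappa c_0\dv(p).\]

Choose $a\ge1$ such that all the $aB_i$ are Cartier. Then $w_{ij}^a$ is a section, over the generic fiber, of the numerically trivial bundle $\mathcal L_i=z_i^*\Theta^{-a\kappa}(-aB_i)$. These sections generate a fractional ideal which is trivial on the generic fiber. After a normalized blow-up, this ideal is $\O(-aD)$, with $D$ vertical. In other words,
\[D=\min_{i,j}\,(\dv(w_{ij})-B_i).\]
Now the $w_{ij}^a$ are sections of the $\mathcal L_i(-aD)$ with no common zero on $\fY$. Let $\Sigma$ be a proper component of the special fiber. Then $-D$ is nef on $\Sigma$, and the top Chern class of $\bigoplus_{i,j}\mathcal L_i(-aD)$ vanishes. Since $\dim\Sigma\ge rd$, we get
\begin{equation}\label{volume}
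(-D)^{\dim\Sigma}\cdot\Sigma=0.
\end{equation}

For any component $\Sigma$, let $\mu_\Sigma$ denote the multiplicity along $\Sigma$, normalized by $\mu_\Sigma(\dv(p))=1$. Each $z_i$ maps the special fiber into the projective scheme $\mathsf N$. So $\Sigma$ is proper if all the $w_{ij}$ vanish on it. It follows that $\mu_\Sigma(D)\le\kappa c_0$ whenever $\Sigma$ is not proper. On the other hand, evaluation at a point above $y_0$ gives
\[\max_\Sigma\mu_\Sigma(D)\ge e-\kappa c_0>\kappa c_0.\]

Put $\theta=\sum_i z_i^*\Theta$, and let $A$ be ample for $\fY\to\fL^r$. This map is generically finite onto its image, so the direct image of $A^{-1}$ is nonzero. By (F5), $b\theta\sim A+D'$ for some $b$ and some effective Cartier divisor $D'$. For large $b'$, the class $A+b'\theta$ is ample on the special fiber. Since $\theta$ is numerically vertical, this ample class is $\equiv\Psi-D'$, with $\Psi$ vertical.

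For small rational $\epsilon>0$, the maximum $c_1$ of $\mu_\Sigma(D+\epsilon(\Psi-D'))$ is attained at a proper component $\Sigma$. The $\mathbb Q$-Cartier divisor
\[c_1\dv(p)-D-\epsilon\Psi+\epsilon D'\]
is effective and does not contain $\Sigma$. Thus $-D|_\Sigma$ is numerically the sum of an ample and an effective $\mathbb Q$-divisor. It is nef and big, which contradicts \eqref{volume}.
\end{proof}

At a common zero of the $w_{ij}$, which we may take to be a rigid point, \eqref{perturbed} reads $\bar z_{i+1}=\Phi^N\bar z_i$. So the $\bar z_i$ are periodic, and they lie in $Z'$. Since $Y$ is irreducible and contains $y_0$, there is a formal arc in $Y$ through this zero on which no $z_i$ stays in $Z'$. Let $u$ be its parameter, and write $z_i^*\J=(u^{a_i})$ with $0<a_i<\infty$.

By \eqref{flow} and \eqref{perturbed}, every $\phi\in\J$ satisfies
\[
z_i^*\Phi^{N*}\phi=z_{i+1}^*\phi\quad\text{modulo }u^{a_{i+1}+1}.
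\]
Since $\Phi^*$ preserves $\J$ on the generic fiber, we get $a_{i+1}\ge a_i$. So all the $a_i$ are equal, say to $a$. The coefficient of $u^a$ in $z_i^*\phi$ defines a nonzero linear form $\lambda_i$ on the fiber of $\J$ at $\bar z_i$, and $\lambda_{i+1}=\lambda_i\circ\Phi^{N*}$.

Therefore $\Phi^{rN*}$ has the eigenvalue $1$ on $\J/\m\J$ at $\bar z_0$. By Artin--Rees, this space is a subquotient of $\m/\m^l$ for some $l$. By Proposition \ref{Phi}(3), all eigenvalues on $\m/\m^l$ have absolute value $>1$. This contradiction proves Theorem \ref{closing}.\hfill$\Box$

\section{Exactness of the sequence}

We first lift periodicity from the curves to $P$.

\begin{lmm}\label{periodic}
Let $y\in\cH_{\mathbf r}(\overline K)$. Suppose that $\res(y)$ is periodic and that the $V_{y,i}$ are absolutely irreducible. Then each $V_{y,i}$ underlies a pure convergent $F$-isocrystal over a finite extension of $k$.
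\end{lmm}
\begin{proof}
Let $N$ be a period. Put $\varphi=F^{N*}$ and $U=V_{y,i}$. By Proposition \ref{formal}, all the $\varphi^jV_y$ occur in the same fiber of $\res$. By Proposition \ref{res}(3), there are $j<j'$ such that $\varphi^jU$ and $\varphi^{j'}U$ have the same constituents, counted with multiplicities.

Counting them shows that $\varphi^{j'-j}$ permutes these constituents. An irreducible subobject of $\varphi^jU$ is thus periodic, and so has the form $\varphi^jQ$ with $Q$ irreducible and periodic. By Lemma \ref{isog}, $\Hom(Q,U)\ne0$, so $U\cong Q$. Now apply (F1) and (F2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The assertions on recurrence are Proposition \ref{examples}. Let $V$ be recurrent, and suppose that \eqref{CS} is not exact. After extending $L$, write $V$ as a sum of absolutely irreducible isocrystals, of ranks $\mathbf r$.

Let $S\subset\cH_{\mathbf r}$ be the set of $y$ such that the $V_{y,i}$ are absolutely irreducible and \eqref{CS} is not exact for $G\otimes g^*V_y$. It is constructible, by Corollary \ref{constr} and Proposition \ref{res}(2). Every $V_m$ is represented by a point of $S$. This follows from (F1), Proposition \ref{formal}, Corollary \ref{constr} and the isomorphism $F^*G\cong G$.

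By Proposition \ref{res}(1), $\res(S)$ is constructible, and it contains all the $x_m$. So it contains the complement of a nowhere dense closed analytic subset of $Z$. By Theorem \ref{closing}, it contains a periodic point. Lift this point to a rigid point $y\in S$.

By Lemma \ref{periodic} and (F2), after finite extensions of $k$ and $K$, the isocrystal $G\otimes g^*V_y$ underlies a direct sum of pure overconvergent $F$-isocrystals. Its Clemens--Schmid sequence is exact by Proposition \ref{pure}. This contradicts $y\in S$.
\end{proof}

\begin{crl}\label{HL}
Let $V$ be a recurrent semisimple convergent isocrystal on $P$, and let $\eta$ be the class of an ample line bundle. Then
\[\eta^j:H^{\dim P-j}(P,V)\longrightarrow H^{\dim P+j}(P,V)\]
is bijective for all $j\ge0$.
\end{crl}
\begin{proof}
The failure of bijectivity is constructible by (F4), and invariant under $F^*$ by Lemma \ref{isog}. It does not occur for pure $F$-isocrystals \cite{Ca}. The preceding proof therefore applies.
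\end{proof}

\end{document}
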